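\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spin screening and spin-chirality decoupling in the three-dimensional Heisenberg spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin and chirality correlations of the three-dimensional Heisenberg Edwards-Anderson model are studied rigorously. It is shown that one finite-size inequality for the spin current forces the spin-glass correlations to decay almost exponentially, with no assumption on the chirality. Wherever the inequality holds, the chirality of the Gaussian model is shown to outlast the spin at long times. The inequality is verified at every temperature for weakly coupled layers. Consequences for the chirality scenario are discussed.
\end{abstract}

\maketitle

\section{Introduction}

Many spin-glass (SG) magnets have nearly isotropic exchange, and their standard model is the Heisenberg Edwards-Anderson (EA) model in three dimensions (3D). How this model orders has been debated for more than thirty years.

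Kawamura proposed that the chirality freezes at a chiral-glass temperature $T_{\rm CG}$ while the spin stays paramagnetic down to a lower temperature $T_{\rm SG}$ \cite{K92,K06}. The Monte Carlo evidence reviewed in Ref.~\cite{K06} includes two observations \cite{HK}: the chirality relaxes more slowly than the spin, and the spin appears off-critical at $T_{\rm CG}$. Larger simulations with Gaussian couplings have not produced agreement. Ref.~\cite{Ogawa} finds $T_{\rm CG}\simeq0.142$ and $T_{\rm SG}\simeq0.131$, in line with Ref.~\cite{Viet}. Other studies favor a single transition \cite{Campos,Fernandez,Nakamura}. All of them rely on extrapolation in size or time.

The usual rigorous ways of passing from a finite size to the bulk do not apply here. The Simon-Lieb criterion and its Ward-identity versions require ferromagnetic couplings \cite{Simon}. The Dobrushin-Shlosman criterion \cite{DS} implies a unique Gibbs state, so it must fail in a chiral-glass phase.

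In this article we prove a finite-size criterion that concerns the spin alone and applies to the unmodified EA model. We then show that, for Gaussian couplings, the spin and the chirality decouple in time throughout the region that the criterion defines. We do not prove $T_{\rm CG}>T_{\rm SG}$. The absence of SG order around $T_{\rm CG}$ is reduced to one inequality at one size, which we have not verified on the spatially isotropic lattice at such low temperatures.

\section{Chirality and spin current}

Unit spins $S_x$ occupy a periodic cubic lattice of even size $L$. The Hamiltonian, divided by the temperature, is
\begin{equation}
H=-\sum_{\langle xy\rangle}K_{xy}\,S_x\cdot S_y .
\end{equation}
Here $K_{xy}=J_{xy}/T$ along the first two axes and $K_{xy}=gJ_{xy}/T$ along the third, with $0\le g\le1$. The usual model is $g=1$. The $J_{xy}$ are independent, and either $\pm1$ with equal probability or standard Gaussian. Thermal and disorder averages are written $\langle\cdots\rangle$ and $[\cdots]$. Distances are in the maximum norm, and $B(x,r)$ is the cube of radius $r$ around $x$.

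The scalar chirality is $\chi_x=S_{x+e_1}\cdot(S_x\times S_{x-e_1})$. We use equilibrium heat-bath dynamics, in which each spin is resampled at rate one, and put
\begin{equation}
C_s(t)=[\langle S_0(0)\cdot S_0(t)\rangle],\qquad C_\chi(t)=[\langle\chi_0(0)\chi_0(t)\rangle].
\end{equation}

The spin current on a bond is $j_{xy}=K_{xy}\,S_x\times S_y$. Let $\langle\cdots\rangle^\eta_B$ be the thermal average in $B$ with the exterior spins fixed to $\eta$. The largest current that a boundary can induce at the center of a cube is measured by
\begin{equation}
m(r)=\max_{\mu=1,2,3}\Big[\sup_\eta\big|\langle j_{0,e_\mu}\rangle^\eta_{B(0,r)}\big|\Big].
\end{equation}
We call the spin \emph{screened} at $(T,g)$ if
\begin{equation}
r^2m(r)<c_*=5\times10^{-5}\quad\text{for at least one integer }r\ge2. \label{crit}
\end{equation}
Since $m(r)$ is continuous in $(T,g)$, the screened region is open. It contains all sufficiently high temperatures. Below, $C$ and $c$ are positive constants that may depend on $T$ and $g$, but not on $L$, $t$ or the distances.

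\medskip\noindent\textbf{Theorem 1.} \emph{If the spin is screened, then for both coupling distributions:}

i) \emph{$m(\rho)$ and $[\,|\langle S_0\cdot S_x\rangle|\,]$, with $|x|=\rho\ge2$, are at most $C\exp(-c\rho/\ln^2\rho)$;}

ii) \emph{$C_s(t)\le C\exp(-t^{1/16})$ whenever $L\ge400t$.}

\medskip\noindent\textbf{Theorem 2.} \emph{For Gaussian couplings, every $T>0$ and every $L\ge8$, one has $C_\chi(t)\ge\exp(-C\ln^2t)$ for $t\ge2$.}

\medskip\noindent\textbf{Theorem 3.} \emph{For every $T>0$ there is $g_0(T)>0$ such that the spin is screened for $g\le g_0(T)$.}

\medskip
Theorem 1 is the main result. Together with Theorem 2 it gives $C_\chi(t)/C_s(t)\to\infty$ in the bulk limit, everywhere in the screened region of the Gaussian model.

\section{Spin ordering of the three-dimensional Heisenberg spin glass}
\label{static}

We prove Theorem 1 i) by writing the current as a total derivative plus a remainder. The current of a non-Abelian symmetry is itself a vector under that symmetry. A small remainder can therefore be used to make itself smaller.

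\subsection{Local rotations}

Let $D_x^a$ generate rotations of $S_x$, with $D_x^aS_x^b=\epsilon_{abc}S_x^c$ and $[D_x^a,D_x^b]=\epsilon_{abc}D_x^c$. Put $Q^a=\sum_xD_x^a$. By a \emph{field} we mean a smooth first-order operator $Y=\sum_xY_x(S)\cdot\nabla_x$, with $Y_x$ tangent to the sphere at $S_x$. Its norm is $\|Y\|=\sup_S\sum_x|Y_x|$. For functions, $\|\cdot\|$ is the supremum norm and $\|\cdot\|_2$ is the thermal $L^2$ norm.

Integration by parts defines the divergence $\delta Y$ through
\begin{equation}
\langle Yf\rangle=\langle f\,\delta Y\rangle . \label{ibp}
\end{equation}
This also holds for $\langle\cdots\rangle_B^\eta$ if $Y$ differentiates only spins in $B$. One has
\begin{equation}
\delta D_x=\sum_{y\sim x}j_{xy},\qquad \delta(hY)=h\,\delta Y-Yh .
\end{equation}

A triple of functions or fields is a \emph{vector} if it transforms like a spin under global rotations. Its norm $\|\cdot\|$ is the largest norm of a component. A vector function obeys $Q^ah^b=\epsilon_{abc}h^c$. Cross products, divergences and conditional thermal averages of vectors are again vectors. We say that a function or field \emph{lives in} $A$ if it involves only the spins in $A$ and the couplings of bonds inside $A$.

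A \emph{dressing of radius $r$} of the bond $xy$ is a decomposition
\begin{equation}
j_{xy}=\delta Y_{xy}+k_{xy},
\end{equation}
where the vectors $Y_{xy}=-Y_{yx}$ and $k_{xy}=-k_{yx}$ live in $B(x,r)\cap B(y,r)$. We call $k_{xy}$ the remainder.

Given dressings of radius $r$ and a cube $B=B(x,s)$ with $s>r$, define
\begin{equation}
X=\sum_{u\in B}D_u-\sum_{u\in B,\,v\notin B}Y_{uv},\qquad\text{so that}\qquad \delta X=\sum_{u\in B,\,v\notin B}k_{uv}. \label{X}
\end{equation}
The sums over bonds have $6(2s+1)^2$ terms. They live in the shell $s-r<|u-x|\le s+r$.

If a vector function $h$ lives in $B(x,s-r)$, then $X^ah^b=Q^ah^b=\epsilon_{abc}h^c$. Hence $\delta(h\times X)=h\times\delta X+2h$, or
\begin{equation}
h=\delta\big(\tfrac12\,h\times X\big)+\tfrac12\,\delta X\times h . \label{step}
\end{equation}
The field $\frac12h\times X$ has norm at most $\|h\|\|X\|$, and the last term has norm at most $\|h\|\|\delta X\|$. Both live in $B(x,s+r)$. Moreover, $h$ and $X$ depend on disjoint sets of couplings, so their norms are independent random variables.

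\subsection{From one scale to all scales}

Let $r$ satisfy (\ref{crit}). For a bond $xy$ with $y=x+e_\mu$, put $B=B(x,r)$. For each exterior configuration $\eta$, solve
\begin{equation}
-\sum_{u\in B}(D_u-D_uH)\cdot D_u\,w=j_{xy}-\langle j_{xy}\rangle_B^\eta,\qquad \langle w\rangle_B^\eta=0 .
\end{equation}
This elliptic equation on a compact connected manifold has a unique solution, which is smooth in all spins and couplings. By uniqueness, $w$ is a vector. Thus $Y^a_{xy}=\sum_{u\in B}(D_uw^a)\cdot D_u$ gives a dressing of radius $r_0=r+2$, with remainder $\langle j_{xy}\rangle^\eta_B$.

We use this dressing if all couplings in $B(x,r+1)$ satisfy $|J|\le M$. Otherwise we take $Y_{xy}=0$ and $k_{xy}=j_{xy}$. By compactness $\|Y_{xy}\|$ is bounded. As $M\to\infty$, the limit of $[\|k_{xy}\|]$ is at most $m(r)$.

Now put $r_n=4^nr_0$. Given dressings of radius $r_n$, apply (\ref{step}) to $h=k_{xy}$ with $s=2r_n$. Add the resulting field to $Y_{xy}$, and take the last term of (\ref{step}) as the new remainder. This gives dressings of radius $r_{n+1}$.

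Let $\kappa_n$ and $y_n$ be the maxima over bond directions of $[\|k_{xy}\|]$ and $[\|Y_{xy}\|]$ at stage $n$. Independence and $6(4r_n+1)^2\le150r_n^2$ give
\begin{equation}
\kappa_{n+1}\le150\,r_n^2\kappa_n^2,\qquad y_{n+1}\le y_n+\kappa_n\big(Cr_n^3+150\,r_n^2y_n\big).
\end{equation}
So $\theta_n=150r_n^2\kappa_n$ obeys $\theta_{n+1}\le16\theta_n^2$. Since $r_0\le2r$ and $600c_*<1/32$, we have $\theta_0\le1/32$ for large $M$. Therefore $16\theta_n\le2^{-2^n}$, which implies
\begin{equation}
\kappa_n\le2^{-\sqrt{r_n/r_0}},\qquad \sup_ny_n<\infty . \label{flow}
\end{equation}

\subsection{Many shells}

Let $\rho$ be large. By (\ref{flow}) we can choose $n$ with $r_n\le C\ln^2\rho$ and $\kappa_n\le\rho^{-3}$. Around a site $x$, form the fields $X_i$ of (\ref{X}) with
\begin{equation}
s=3ir_n,\qquad i=1,\dots,p,\qquad p=\lfloor\rho/4r_n\rfloor\ge c\rho/\ln^2\rho .
\end{equation}
Their shells are disjoint and lie in $B(x,\rho-1)$. The $X_i$ are therefore independent, and
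\begin{equation}
[\|\delta X_i\|]\le C/\rho\le\tfrac12,\qquad[\|X_i\|]\le C\rho^3 . \label{shell}
\end{equation}

Take $h=S_x$ or $h=j_{xy}$, and apply (\ref{step}) to the successive remainders, working outward through the shells. We obtain $h=\delta Y+k$, where $Y$ lives in $B(x,\rho-1)$ and
\begin{equation}
[\|k\|]\le[\|h\|]\prod_i[\|\delta X_i\|]\le C\,2^{-p}.
\end{equation}
By (\ref{ibp}), $\langle j_{xy}\rangle^\eta_{B(x,\rho)}=\langle k\rangle^\eta_{B(x,\rho)}$ in the second case. In the first case, $\langle S_x\cdot S_z\rangle=\langle k\cdot S_z\rangle$ for $|z-x|=\rho$. This proves Theorem 1 i).

For the dynamics we need a version that holds with high probability. Call a shell good if $\|\delta X_i\|\le1/2$ and $\|X_i\|\le C_1\rho^3$. For large $C_1$ and $\rho$, (\ref{shell}) and Markov's inequality show that each shell is good with probability at least $3/4$. By Hoeffding's inequality, at least $p/2$ shells are good, except with probability $e^{-p/8}$. Using only the good shells, we then get a dressing of radius $\rho$ with
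\begin{equation}
\|Y_{xy}\|\le2C_1\rho^3|K_{xy}|,\qquad\|k_{xy}\|\le2^{-p/2}|K_{xy}| . \label{good}
\end{equation}

\section{Spin and chirality relaxation of the three-dimensional Heisenberg spin glass}

\subsection{Spin relaxation}

We prove Theorem 1 ii). It suffices to treat large $t$. Put $R=\lceil50t\rceil$ and $\rho=\lceil t^{1/15}\rceil$. Suppose that every bond in $B(0,3R)$ has a dressing (\ref{good}) and satisfies $|J_{xy}|\le\sqrt\rho$. The samples excluded by this assumption have probability at most
\begin{equation}
CR^3\big(e^{-p/8}+e^{-\rho/2}\big)\le C\exp(-t^{1/16}). \label{bad}
\end{equation}

\emph{A Poincar\'e inequality for vectors.} For $x\in B(0,2R)$, define $X_x=D_x-\sum_{y\sim x}Y_{xy}$. This field lives in $B(x,\rho)$ and satisfies
\begin{equation}
\|X_x\|\le\Gamma=C\rho^{7/2},\qquad\|\delta X_x\|\le\kappa=C\rho^{1/2}2^{-p/2}.
\end{equation}
In $\sum_xX_x$ the dressings of interior bonds cancel. This sum therefore acts as $Q$ on functions of the spins in $B(0,R+2)$.

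Let $u$ be a smooth vector function of those spins, and let $(a,b,c)$ be a cyclic permutation of $(1,2,3)$. Then $u^c=Q^au^b=[Q^b,Q^c]u^b$. Fields that live in disjoint sets commute, so
\begin{equation}
\langle(u^c)^2\rangle=\sum_{|x-y|\le2\rho}\big\langle u^c\,[X_x^b,X_y^c]\,u^b\big\rangle . \label{comm}
\end{equation}
For any two fields $X$ and $Y$, (\ref{ibp}) gives
\begin{equation}
\langle f[X,Y]f'\rangle=\langle(Yf)(Xf')\rangle-\langle(Xf)(Yf')\rangle+\langle f\,(\delta X\,Yf'-\delta Y\,Xf')\rangle . \label{parts}
\end{equation}

Put ${\cal D}(u)=\sum_x\|\nabla_xu\|_2^2$. Then $\sum_x\|X_xu\|_2^2\le C\Gamma^2\rho^3{\cal D}(u)$. Insert (\ref{parts}) into (\ref{comm}), sum over $c$, and use the Schwarz inequality:
\begin{equation}
\|u\|_2^2\le C\Gamma^2\rho^6{\cal D}(u)+C\kappa(\rho R)^{3/2}\|u\|_2\big(\Gamma^2\rho^6{\cal D}(u)\big)^{1/2}.
\end{equation}
For large $t$ we have $\kappa(\rho R)^{3/2}\le1$, and so
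\begin{equation}
\|u\|_2^2\le C\rho^{13}{\cal D}(u). \label{poin}
\end{equation}
No such inequality is needed, or claimed, for rotation-invariant functions such as the chirality.

\emph{Passage to heat-bath dynamics.} Let $P_x$ be the thermal average over $S_x$ with the other spins fixed. The heat-bath Dirichlet form is ${\cal E}(f)=\sum_x\|(1-P_x)f\|_2^2$. The projections $P_x$ commute unless the sites are neighbors. Let $P_{\rm e}$ and $P_{\rm o}$ be their products over the even and the odd sublattice.

For a bounded vector function $f$ of the spins in $B(0,R)$, put $f_1=P_{\rm e}f$ and $u=P_{\rm o}f_1$. For odd $x$, commuting $1-P_x$ past the projections of non-neighbors gives
\begin{equation}
\|(1-P_x)f_1\|_2\le\|(1-P_x)f\|_2+\sum_{y\sim x}\|(1-P_y)f\|_2 .
\end{equation}
Commuting projections satisfy $1-\prod P_x\le\sum(1-P_x)$. Hence $\|f-u\|_2^2\le C{\cal E}(f)$.

The function $u$ is a smooth vector function of the even spins in $B(0,R+2)$. Its gradient at $y$ is the conditional covariance of $f_1$ with $-\nabla_yH$. Given the even spins, the odd spins are independent, so
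\begin{equation}
|\nabla_yu|\le\sum_{x\sim y}|K_{xy}|\;P_{\rm o}\big|(1-P_x)f_1\big| .
\end{equation}
Thus ${\cal D}(u)\le C\rho\,{\cal E}(f)$, and (\ref{poin}) yields
\begin{equation}
\|f\|_2^2\le C\rho^{14}{\cal E}(f). \label{hb}
\end{equation}

\emph{Time evolution.} Let $f_s$ be the expectation of $S_0(s)$ given the initial configuration, for $s\le t$. For fixed update times, this expectation is a product of $P_x$'s applied to $S_0$, and is thus a vector. It can depend on a spin outside $B(0,R)$ only if there is a chain of $R+1$ updates at neighboring sites, starting at the origin and running backward in time. Such a chain has probability at most $(6t)^{R+1}/(R+1)!\le e^{-R}$.

Discarding these histories gives a vector function $\tilde f_s$ of the spins in $B(0,R)$, with $\|f_s-\tilde f_s\|\le e^{-R}$. Applying (\ref{hb}) to $\tilde f_s$, we find
\begin{equation}
\|f_s\|_2^2\le C\rho^{14}\big({\cal E}(f_s)+R^3e^{-2R}\big).
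\end{equation}
Since $\frac{d}{ds}\|f_s\|_2^2=-2{\cal E}(f_s)$, it follows that
\begin{equation}
\langle S_0(0)\cdot S_0(t)\rangle=\|f_{t/2}\|_2^2\le e^{-ct/\rho^{14}}+C\rho^{14}R^3e^{-2R}.
\end{equation}
Together with (\ref{bad}), this proves Theorem 1 ii).

\subsection{Chirality relaxation}

The proof of Theorem 2 is a rare-region argument of the kind introduced in Refs.~\cite{RSP,Bray}; see Ref.~\cite{CMM} for rigorous Ising versions. We need a small cluster whose ground state is rigid and noncoplanar.

Consider first a plaquette of spins $s_0,\dots,s_3$ with unit couplings, in which only the bond $s_3s_0$ is negative. Its energy is
\begin{equation}
-s_1\cdot(s_0+s_2)-s_3\cdot(s_2-s_0)\ge-|s_0+s_2|-|s_2-s_0|\ge-2\sqrt2 .
\end{equation}
Equality holds exactly when $s_1\cdot s_2=1/\sqrt2$, $s_0=\sqrt2s_1-s_2$ and $s_3=\sqrt2s_2-s_1$.

In one lattice plane, take the three plaquettes
\begin{equation}
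[-1,0]\times[0,1],\qquad[0,1]\times[-1,0],\qquad[-1,0]\times[2,3].
\end{equation}
Their negative bonds are the top, the bottom and the top bond, respectively. Add the two ferromagnetic paths
\begin{equation}
(-1,0),(-2,0),(-2,1),(-2,2),(-1,2)\qquad\text{and}\qquad(1,0),(1,1),(1,2),(0,2).
\end{equation}
This cluster has 16 sites. Let $E$ be its energy with unit couplings.

All five pieces can be minimized at once. This happens exactly when $S_{-e_1}$, $S_0$ and $S_{e_1}$ have pairwise products $1/\sqrt2$, and the other spins take the values that these three determine. The Gram determinant then gives $\chi_0=\pm\chi_*$, with $\chi_*^2=(\sqrt2-1)/2$.

In a ground state each spin points along a nonzero local field, so two ground states cannot differ at only one site. Call a configuration \emph{low} if $E\le E_{\min}+\Delta$. By compactness we can choose $\Delta>0$ with two properties. Low configurations have $|\chi_0|\ge\chi_*/2$, and low configurations of opposite chirality differ at two or more sites of the cluster.

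Let $\lambda\ge1$. With probability at least $e^{-C\lambda^2}$, the $J_{xy}$ on the cluster are within $1$ of $\lambda$ times the above signs, and all other bonds touching it have $|J_{xy}|\le1$. For any exterior configuration, the Hamiltonian of the cluster is then $\lambda E/T+O(1)$. Comparing with the set $E\le E_{\min}+\Delta/2$, we see that the cluster fails to be low with thermal probability at most $Ce^{-\lambda\Delta/2T}$.

The cluster is updated $16t$ times on average up to time $t$, and it is in equilibrium after each update. So it stays low throughout, except with probability $C(1+16t)e^{-\lambda\Delta/2T}$. While it stays low, the sign of $\chi_0$ cannot change. Choosing $\lambda=C\ln t$ gives $\langle\chi_0(0)\chi_0(t)\rangle\ge\chi_*^2/8$ for these samples. For all other samples the autocorrelation is nonnegative, by reversibility. This proves Theorem 2.

\section{The spin-chirality decoupling in weakly coupled layers}

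We now prove Theorem 3. By continuity in $g$, it suffices to show that $m(r)$ decays faster than every power at $g=0$. The problem is then two-dimensional.

For nonnegative couplings, exponential decay in 2D was proved recently \cite{OAI,DHY,Li}. The idea of exploiting noncommuting spin waves is due to Ref.~\cite{OAI}. We need couplings of both signs and arbitrary boundary spins, so we give a direct argument.

Let $R\ge8$, and let $h$ be a vector function living in the square $B(0,R)$. Put $v(\eta)=\langle h\rangle^\eta_{B(0,4R)}$. We claim that
\begin{equation}
\|v\|\le\alpha_R\|h\|,\qquad[\alpha_R]\le C(\ln R)^{-1/2}, \label{ann}
\end{equation}
where $\alpha_R$ depends only on the couplings in the annulus $R<|x|\le4R$.

The claim implies the theorem. Start from $h=j_{0,e_\mu}$ and $R_0=8$, and iterate with $R_{i+1}=4R_i+1$. The factors are independent, so $m(4R_n)\le C\prod_{i\le n}[\alpha_{R_i}]$. This decays faster than every power of $R_n$.

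\emph{Notation.} Fix $\eta$ up to a uniformly random global rotation, and let $\langle\cdots\rangle$ include the average over this rotation. Then $\langle Q^aF\rangle=0$ for every smooth $F$. For a function $\psi$ on the sites, put
\begin{equation}
D^a(\psi)=\sum_x\psi_xD_x^a,\qquad I^a(\psi)=D^a(\psi)H=\sum_{\langle xy\rangle}(\psi_x-\psi_y)j^a_{xy}.
\end{equation}
Fix a cyclic triple $(a,b,c)$, and define
\begin{equation}
N=D^b(\psi)I^a(\psi'),\qquad G(\psi,\psi')=I^b(\psi)I^a(\psi')-N .
\end{equation}
If $\psi$ and $\psi'$ are supported in $B(0,4R)$, two integrations by parts give
\begin{equation}
\langle G(\psi,\psi')F\rangle=\langle D^a(\psi')D^b(\psi)F\rangle . \label{G}
\end{equation}

\emph{A bound at one scale.} Suppose that $\psi$ and $\psi'$ vanish for $|x-z|\ge3\ell$ and change by at most $1/\ell$ across a bond. Put $\bar K_z=1+\ell^{-2}\sum|K_{xy}|$, summed over the bonds of $B(z,3\ell)$. On functions of $S_x$ and $S_y$,
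\begin{equation}
D^a(\psi)=\psi_xQ^a+(\psi_y-\psi_x)D_y^a .
\end{equation}
With no sum over indices, $Q^aj^a=0$ and $Q^aQ^bQ^bj^a=0$. So every surviving term of $D^a(\psi)I^a(\psi)$, and of $D^a(\psi')D^b(\psi)N$, contains at least two differences. Both functions are therefore bounded by $C\bar K_z$.

Writing $I=I^a(\psi)$, we have $\langle I^2\rangle=\langle D^a(\psi)I\rangle$ and $\langle I^4\rangle=3\langle I^2D^a(\psi)I\rangle\le C\bar K_z^2$. Taking $F=N$ in (\ref{G}) now gives $\|N\|_2^2\le C\bar K_z(\|N\|_2+1)$. Hence
\begin{equation}
\|G(\psi,\psi')\|_2\le C\bar K_z . \label{Gb}
\end{equation}

\emph{Test functions.} Let $\varphi$ equal $1$ for $|x|\le2R$ and $0$ for $|x|\ge3R$, and be linear in $|x|$ in between. Take $\ell=1,8,\dots,8^{n-1}$, where $n=\lfloor\log_8R\rfloor$.

For $z\in\ell\mathbb Z^2$, let $\omega_z$ be the product of tent functions supported in $|x-z|<\ell$, so that $\sum_z\omega_z=1$. Let $\omega_z'$ equal $1$ for $|x-z|\le2\ell$ and fall linearly to $0$ at $|x-z|=3\ell$. With $\varphi_z=\varphi-\varphi(z)$, define
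\begin{equation}
G_z=G(\varphi_z\omega_z,\omega'_z)-G(\omega_z,\varphi_z\omega'_z),\qquad W_\ell=I^c(\varphi)+\sum_zG_z .
\end{equation}
Only $O(R^2/\ell^2)$ of the $G_z$ are nonzero, and they live in the annulus. The $W_\ell$ have three properties.

i) \emph{They are bounded.} By (\ref{Gb}), $\|G_z\|_2\le C(\ell/R)\bar K_z$. By (\ref{G}), $\langle G_zG_{z'}\rangle=0$ when $|z-z'|>6\ell$. Thus $\|W_\ell\|_2^2\le\Phi_\ell$, where
\begin{equation}
\Phi_\ell=C(\ell/R)^2\sum_z\bar K_z^2+CR^{-2}\sum|K_{xy}|,\qquad[\Phi_\ell]\le C .
\end{equation}
Both sums are restricted to the annulus.

ii) \emph{They are mutually orthogonal.} Let $F$ depend on a set of spins of diameter at most $\ell$. If this set meets the support of $\omega_z$, then $\omega'_z=1$ on all of it. In every case (\ref{G}) gives
\begin{equation}
\langle G_zF\rangle=\big\langle\big(Q^aD^b(\varphi\omega_z)-D^a(\varphi)D^b(\omega_z)\big)F\big\rangle .
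\end{equation}
Summing over $z$ and using $[D^a(\varphi),Q^b]=D^c(\varphi)$, we get
\begin{equation}
\langle W_\ell F\rangle=\big\langle\big(Q^aD^b(\varphi)-Q^bD^a(\varphi)\big)F\big\rangle=0 .
\end{equation}
Every $W_{\ell'}$ with $\ell'\le\ell/8$ is a sum of such functions $F$.

iii) \emph{Each of them detects $v$.} Take $F=h^av^b$. It does not involve the spins in the annulus, so $\langle G_zF\rangle=0$. Therefore
\begin{equation}
\langle W_\ell F\rangle=\langle D^c(\varphi)F\rangle=\langle h^bv^b\rangle=\langle(v^b)^2\rangle=|v|^2/3 .
\end{equation}

Sum iii) over $\ell$, and use i), ii) and $\|F\|_2\le\|h\||v|$. This gives $n|v|^2/3\le(\sum_\ell\Phi_\ell)^{1/2}\|h\||v|$. So (\ref{ann}) holds with $\alpha_R=3n^{-1}(\sum_\ell\Phi_\ell)^{1/2}$, and Theorem 3 is proved.

\section{Consequences for the chirality scenario}

i) \emph{The spin sector obeys a sharp alternative.} At each temperature, either $m(r)\ge c_*/r^2$ for all $r\ge2$, or $m(r)$ decays almost exponentially. A faster power law is impossible, even if the chirality is critical. Heuristically, $r^{-2}$ is the scaling of a conserved current at a 3D critical point, so we do not expect that this power can be improved.

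ii) \emph{The absence of SG order has a finite certificate.} If (\ref{crit}) holds, Theorem 1 i) bounds $\sum_x(1+|x|^2)[\langle S_0\cdot S_x\rangle^2]$ uniformly in $L$. The SG susceptibility and the second-moment correlation length then stay bounded, $\xi_{\rm SG}/L\to0$, and the spin-overlap distribution tends to a single peak at zero. This is the spin behavior claimed at $T_{\rm CG}$ in Ref.~\cite{K06}.

iii) \emph{One size at one temperature suffices.} If (\ref{crit}) holds at $T_{\rm CG}$, it holds in an open interval around $T_{\rm CG}$, and the spin is paramagnetic on both sides of the chiral-glass transition. Conversely, a simultaneous transition with power-law SG correlations, including the Kosterlitz-Thouless type proposed in Ref.~\cite{Campos}, requires $r^2m(r)\ge c_*$ at every size. The constant $c_*$ has not been optimized, and $m(r)$ involves a maximum over boundary spins, so we make no claim that the test is numerically practical.

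iv) \emph{Decoupling in time needs no second transition.} In the Gaussian model, $C_\chi(t)/C_s(t)$ diverges throughout the screened region. By Theorem 3, this occurs at arbitrarily low temperatures for weakly coupled layers. The chirality is therefore the slower variable at long times, as the chirality scenario asserts. However, Theorem 2 rests on rare clusters and holds whether or not the chirality orders. A slower long-time decay of the chirality is thus not, by itself, evidence for $T_{\rm CG}>T_{\rm SG}$.

\section{Summary}

A one-scale criterion for the absence of SG order was proved for the 3D Heisenberg EA model with $\pm J$ or Gaussian couplings. It makes no assumption on the chirality, and it implies almost exponential decay of the spin correlation in space and stretched-exponential decay in time. For Gaussian couplings the chirality decays more slowly than any stretched exponential, so the two variables decouple in time wherever the criterion holds. The criterion was verified at every temperature for weak interlayer coupling. Whether it holds at the chiral-glass transition of the spatially isotropic lattice remains open.

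\begin{thebibliography}{99}
\bibitem{K92} H. Kawamura, Phys. Rev. Lett. {\bf 68}, 3785 (1992).
\bibitem{K06} H. Kawamura, \emph{Spin-chirality decoupling in Heisenberg spin glasses and related systems}, arXiv:cond-mat/0609652.
\bibitem{HK} K. Hukushima and H. Kawamura, Phys. Rev. B {\bf 72}, 144416 (2005).
\bibitem{Ogawa} T. Ogawa, K. Uematsu and H. Kawamura, Phys. Rev. B {\bf 101}, 014434 (2020).
\bibitem{Viet} D. X. Viet and H. Kawamura, Phys. Rev. B {\bf 80}, 064418 (2009).
\bibitem{Campos} I. Campos \emph{et al.}, Phys. Rev. Lett. {\bf 97}, 217204 (2006).
\bibitem{Fernandez} L. A. Fernandez \emph{et al.}, Phys. Rev. B {\bf 80}, 024422 (2009).
\bibitem{Nakamura} T. Nakamura, Phys. Rev. E {\bf 99}, 023301 (2019).
\bibitem{Simon} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980); E. H. Lieb, \emph{ibid.} {\bf 77}, 127 (1980); M. Aizenman and B. Simon, \emph{ibid.} {\bf 77}, 137 (1980).
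\bibitem{DS} R. L. Dobrushin and S. B. Shlosman, in \emph{Statistical Physics and Dynamical Systems} (Birkh\"auser, Boston, 1985).
\bibitem{RSP} M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. {\bf 54}, 1321 (1985).
\bibitem{Bray} A. J. Bray, Phys. Rev. Lett. {\bf 59}, 586 (1987).
\bibitem{CMM} F. Cesi, C. Maes and F. Martinelli, Commun. Math. Phys. {\bf 188}, 135 (1997).
\bibitem{OAI} OpenAI, \emph{Exponential decay in two-dimensional classical $O(n)$ models}, preprint (2026), github.com/openai/math.
\bibitem{DHY} J. Ding, F. Huang and P. Yang, arXiv:2611.04908.
\bibitem{Li} R. Li, arXiv:2612.44513.
\end{thebibliography}

\end{document}
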